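\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\backslash}
\newcommand{\ew}{\varepsilon}

\begin{document}

\title{The common multiple problem for gcd-monoids\\ and the termination of subword reversing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented graded gcd-monoid, contained in a right-angled Artin group, in which it is undecidable whether two elements have a common right multiple. We also show that three hypotheses commonly used in Garside theory cannot be tested by any algorithm: the existence of a finite Garside family, the termination of subword reversing, and the completeness of a graded complemented presentation.
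\end{abstract}

\section{Introduction}

Let $M$ be a finitely generated monoid. The {\em common multiple problem} in $M$ asks for an algorithm that takes $x,y\in M$ and tells whether $xu=yv$ for some $u,v\in M$. This question arises whenever one computes with fractions. For example, it must be answered at each step of Dehornoy's multifraction reduction \cite{D4}.

We study it in {\em gcd-monoids}, that is, cancellative monoids without nontrivial units in which left and right greatest common divisors exist. All our monoids will be graded by a length function, so their word and divisibility problems are solvable by a finite search. In such a monoid, two elements with a common multiple have a least one. The difficulty is to know whether they have any.

For braid monoids \cite{G}, spherical Artin monoids \cite{BS} and Garside monoids \cite{DP}, common multiples always exist. In general one uses Dehornoy's {\em subword reversing} \cite{D1,D2,D3}. When the presentation is {\em complemented} and {\em complete}, this procedure finds the least common multiple if there is one, but it may run forever otherwise. The problem becomes solvable if $M$ has a {\em finite Garside family}. Dehornoy, Dyer and Hohlweg \cite{DDH} proved that every finitely generated Artin monoid has such a family, and the computation of least common multiples under this hypothesis was recently studied by Melliti \cite{Me}.

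These results all rest on a finiteness assumption. To our knowledge, it was not known whether the common multiple problem is solvable without it, nor whether the assumption itself can be tested. We answer both questions in the negative.

\begin{theorem}\label{thmA}
There are a finitely presented graded gcd-monoid $M$ and an atom $m\in M$ such that no algorithm decides whether a given element of $M$ has a common right multiple with $m$. The monoid $M$ embeds in a group $(F_k\times F_k)*F_l$, where $F_k$ and $F_l$ are free groups of finite rank.
\end{theorem}

This monoid has a finite complete complemented presentation. For that fixed presentation, one cannot decide whether reversing stops on a given input, and no computable function bounds the length of least common multiples.

\begin{theorem}\label{thmB}
No algorithm decides, given a finite complete complemented presentation of a graded gcd-monoid, whether this monoid has a finite Garside family. When it has one, the size of the smallest one is not bounded by any computable function of the presentation.
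\end{theorem}

Completeness and termination, on which the applications of reversing depend (see \cite{D3}), are undecidable too.

\begin{theorem}\label{thmC}
No algorithm decides whether a finite graded complemented presentation is complete.
\end{theorem}

\begin{theorem}\label{thmD}
No algorithm decides, given a finite graded complete complemented presentation, whether all its reversing sequences are finite.
\end{theorem}

Let us point out what we do not prove. Our examples contain pairs of generators without a common multiple. So we do not settle whether one can recognize, among graded complete complemented presentations, those defining Garside monoids, or those in which {\em every} two elements have a common multiple.

Here is the plan of the paper. Section~2 recalls gcd-monoids and Garside families, and Section~3 describes subword reversing. In Section~4 we introduce {\em guided extensions}, our method for building gcd-monoids. Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~5, Theorem~\ref{thmB} in Section~6, and Theorem~\ref{thmD} in Section~7.

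\section{Gcd-monoids and Garside families}

The material in this section is standard; see \cite{Book}.

A monoid $M$ is {\em graded} if there is a homomorphism $\ell:M\to(\mathbb N,+)$ with $\ell(x)>0$ for all $x\neq1$. A presentation is graded if its generators are given positive integer weights for which the two sides of each relation have the same weight.

We write $x\preceq y$ if $y\in xM$. Then $x$ is a left divisor of $y$, and $y$ is a right multiple of $x$. Right divisors and left multiples are defined symmetrically. We say that $M$ has {\em conditional right lcm's} if any two elements $x,y$ with a common right multiple have a least one, denoted $x\vee y$. If $M$ is also left cancellative, we define $x\bs y$ by $x\vee y=x\,(x\bs y)$. Notice that
\begin{equation}\label{eqres}
y\preceq xz\quad\Longleftrightarrow\quad x\bs y \text{ exists and } x\bs y\preceq z .
\end{equation}

\begin{definition}
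A {\em gcd-monoid} is a cancellative monoid, with no invertible element other than $1$, in which any two elements have a greatest common left divisor and a greatest common right divisor.
\end{definition}

A graded cancellative monoid is a gcd-monoid if and only if it has conditional right and left lcm's. Indeed, if conditional lcm's exist, a common divisor of maximal length is a greatest one. If gcd's exist, a common multiple of minimal length is a least one.

For these monoids, the following is equivalent to the usual definition by normal forms (see \cite{DDH} and \cite[Chapter~IV]{Book}).

\begin{definition}
A {\em Garside family} in a graded gcd-monoid is a generating set which is closed under taking right divisors, and under taking right lcm's whenever they exist.
\end{definition}

\section{Known algorithms for least common multiples}

A monoid presentation with generating set $S$ is (right) {\em complemented} if each relation has the form $su=tv$, where $s,t\in S$ are distinct, and there is at most one relation for each pair $\{s,t\}$.

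A {\em reversing step} acts on a word in $S\cup S^{-1}$. It either deletes a subword $s^{-1}s$, or replaces a subword $s^{-1}t$ by $uv^{-1}$, where $su=tv$ is a relation. Given positive words $w$ and $w'$, the word $w^{-1}w'$ reverses to at most one word $uv^{-1}$ with $u$ and $v$ positive. If it does, we set $w\bs w'=u$ and $w'\bs w=v$. Otherwise these words are undefined.

The presentation is {\em complete} if $w^{-1}w'$ reverses to the empty word $\ew$ whenever $w$ and $w'$ represent the same element.

\begin{proposition}[\cite{D1,D2,DL}; see also {\cite[Chapter~II]{Book}}]\label{proprev}
Let $M$ be a graded monoid.
\begin{enumerate}
\item If $M$ has a complete complemented presentation, then it is left cancellative. Two words $w,w'$ represent elements with a common right multiple if and only if $w\bs w'$ is defined, and then $w\,(w\bs w')$ represents their right lcm.
\item A graded complemented presentation is complete if and only if it satisfies the {\em cube condition}: for all distinct $r,s,t\in S$, the words $w=(r\bs s)\bs(r\bs t)$ and $w'=(s\bs r)\bs(s\bs t)$ are both undefined, or both are defined and $w^{-1}w'$ reverses to $\ew$.
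\item Suppose that $M$ is left cancellative, has conditional right lcm's, and is generated by a set $S$ not containing $1$. For each pair of distinct $s,t\in S$ with a common right multiple, choose one relation $su=tv$ whose sides represent $s\vee t$. These relations form a complete complemented presentation of $M$.
\end{enumerate}
\end{proposition}

We shall use the following special case twice.

\begin{corollary}\label{corXY}
Consider a graded complemented presentation with $S=X\sqcup Y$, all of whose relations have the form $xV=yU$ with $x\in X$, $y\in Y$, $U\in X^*$ and $V\in Y^*$. Suppose that, for distinct $r,s,t\in S$, the word $r\bs s$ is never a prefix of $r\bs t$. Then the presentation is complete.
\end{corollary}

\begin{proof}
If $r\bs s$ and $r\bs t$ are defined, they lie both in $X^*$ or both in $Y^*$. After their common prefix is cancelled, we meet two different letters of the same alphabet, for which there is no relation. So all words in the cube condition are undefined.
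\end{proof}

\section{Guided extensions}

In this section $A$ is a graded gcd-monoid. We shall enlarge it in such a way that finding a common multiple amounts to making two paths in a graph meet.

Consider a finite directed graph, with set of {\em states} $Q$ and set of {\em edges} $E$, in which each edge $e$ has a label $\lambda(e)\in A\setminus\{1\}$. A path $\pi$ has an origin $\alpha(\pi)$, an end $\omega(\pi)$, and a label $\lambda(\pi)$, which is the product of the labels of its edges. There is an empty path at each state.

\begin{definition}
Such a graph is a {\em guide} over $A$ if it has the following two properties.
\begin{enumerate}
\item[(G1)] Let $q\in Q$ and $x\in A$. If there are paths $\pi$ from $q$ with $x\preceq\lambda(\pi)$, then one of them is a prefix of all the others.
\item[(G2)] Two paths with the same label and the same end have the same origin.
\end{enumerate}
The corresponding {\em guided extension} of $A$ is the monoid
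$$
M=\bigl\langle\, A,\,Q,\,E \;\bigm|\; \alpha(e)\,e=\lambda(e)\,\omega(e)\quad (e\in E)\,\bigr\rangle .
$$
\end{definition}

The monoid $M$ is graded: set $\ell(q)=1$ and $\ell(e)=\ell(\lambda(e))$. We regard a path as the product of its edges, so that $\alpha(\pi)\,\pi=\lambda(\pi)\,\omega(\pi)$ in $M$.

Applying (G1) to $x=\lambda(\pi)$ and comparing lengths, we get, for two paths with the same origin,
\begin{equation}\label{eqprefix}
\lambda(\pi)\preceq\lambda(\pi')\quad\Longleftrightarrow\quad \pi \text{ is a prefix of }\pi' .
\end{equation}
In particular, a path is determined by its origin and its label.

The next lemma produces a least solution by showing that the solutions are closed under gcd. Franco and Gonz\'alez-Meneses \cite{FG} used this argument for conjugating elements in Garside groups.

\begin{lemma}\label{lemmeet}
Let $x,x'\in A$ and $q,q'\in Q$. Consider the pairs $(\pi,\pi')$ of paths, starting at $q$ and $q'$ respectively, such that $x\lambda(\pi)=x'\lambda(\pi')$. If there is such a pair, then there is one, $(\rho,\rho')$, which is a componentwise prefix of all the others. If some pair satisfies $\omega(\pi)=\omega(\pi')$, then $\omega(\rho)=\omega(\rho')$.
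\end{lemma}

\begin{proof}
Let $P=\{x\lambda(\pi):\alpha(\pi)=q\}$, and define $P'$ likewise. The greatest common left divisor of two elements $x\lambda(\pi_1),x\lambda(\pi_2)\in P$ has the form $xy$. The least path $\pi$ from $q$ with $y\preceq\lambda(\pi)$ is a prefix of $\pi_1$ and of $\pi_2$. Hence $x\lambda(\pi)\preceq xy$, and so $xy=x\lambda(\pi)\in P$.

Thus $P$, $P'$ and $P\cap P'$ are closed under gcd. An element $x\lambda(\rho)=x'\lambda(\rho')$ of minimal length in $P\cap P'$ therefore divides all the others, and the first claim follows from (\ref{eqprefix}).

Any pair can now be written $(\rho\sigma,\rho'\sigma')$, with $\lambda(\sigma)=\lambda(\sigma')$. If $\sigma$ and $\sigma'$ have the same end, they have the same origin by (G2).
\end{proof}

\subsection{Normal forms}

Let $\mathcal F$ be the free product of $A$ and the free monoid on $Q\sqcup E$. Each element of $\mathcal F$ is uniquely written as
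$$
x_0\,c_1\,x_1\cdots c_k\,x_k,\qquad x_i\in A,\quad c_i\in Q\sqcup E .
$$
We call the $x_i$ its {\em syllables} and the $c_i$ its {\em letters}. It is a {\em normal form} if it has no factor $\alpha(e)\,e$ with $e\in E$.

The rules $\alpha(e)\,e\to\lambda(e)\,\omega(e)$ decrease the number of edges. Two different applications involve disjoint pairs of letters, and they commute. So every element of $M$ has exactly one normal form, with which we identify it. In particular $A\subset M$.

Suppose that a normal form $n$ {\em begins with an edge}, meaning that $x_0=1$ and $c_1\in E$. Write $n=\pi r$ in $\mathcal F$, where $\pi$ is the longest path with which $n$ begins, and set
$$
\widehat n=\lambda(\pi)\,\omega(\pi)\,r .
$$
This is the normal form of $\alpha(\pi)\,n$. If $n$ does not begin with an edge, set $\widehat n=n$.

\begin{lemma}\label{lemcanc}
The monoid $M$ is cancellative. If $A$ embeds in a group $G$, then $M$ embeds in $G*F(Q)$, where $F(Q)$ is the free group on $Q$.
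\end{lemma}

\begin{proof}
The monoid $\mathcal F$ is cancellative. Multiplying a normal form by an element of $A\cup Q\cup E$ in $M$ is the same as doing so in $\mathcal F$, with two exceptions.

The first is right multiplication by an edge $e$. It sends $y\,\alpha(e)$ to $y\lambda(e)\,\omega(e)$, which ends with a state, and any other normal form $n$ to $ne$. This map is injective.

The second is left multiplication by a state $q$. It sends $n=\pi r$ with $\alpha(\pi)=q$ to $\widehat n$, and any other $n$ to $qn$. The first syllable of the result is $\lambda(\pi)\neq1$ in one case and $1$ in the other. Since $q$ and $\lambda(\pi)$ determine $\pi$, this map is injective too. Hence $M$ is cancellative.

Now map $M$ to $G*F(Q)$ by fixing $A$ and $Q$ and sending $e$ to $\alpha(e)^{-1}\lambda(e)\,\omega(e)$. The image of a normal form is obtained by replacing each maximal factor $\pi$ which is a path by $\alpha(\pi)^{-1}\lambda(\pi)\,\omega(\pi)$. The result is reduced. Indeed $\lambda(\pi)\neq1$, and $\alpha(\pi)^{-1}$ is not immediately preceded by $\alpha(\pi)$, by normality and the maximality of $\pi$. From this reduced word we recover the origin and label of each $\pi$, and hence the normal form.
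\end{proof}

\subsection{Right multiples}

A normal form $n=x_0c_1\cdots c_kx_k$ is {\em open} if $k\geq1$, $c_k\in Q$ and $x_k=1$. Otherwise it is {\em closed}. Its {\em depth} $d$ is $k-1$ if it is open and $k$ if it is closed. Its {\em head} is $h=x_0c_1\cdots x_{d-1}c_d$, which is trivial if $d=0$. Thus $n=hx$ if $n$ is closed, and $n=hxq$ if $n$ is open, with $x\in A$ and $q\in Q$.

\begin{lemma}\label{lemright}
With this notation, a normal form $z=z_0c'_1z_1\cdots c'_jz_j$ is a right multiple of $n$ if and only if $j\geq d$, $z_0c'_1\cdots z_{d-1}c'_d=h$, and the following holds.
\begin{enumerate}
\item If $n=hx$ is closed: $x\preceq z_d$ in $A$.
\item If $n=hxq$ is open: $j>d$, and there is a path $\pi$ from $q$ with $z_d=x\lambda(\pi)$ and $c'_{d+1}=\omega(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a $z$ has a prefix in $\mathcal F$ equal to $n$, or to $hx\lambda(\pi)\omega(\pi)=n\pi$. So it is a right multiple of $n$.

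Conversely, $n$ satisfies the condition, and we check that it is preserved when $z$ is multiplied on the right by a generator. This is clear unless $z$ is open and is multiplied by an edge $e$ with $\alpha(e)=c'_j$. In that case $j>d$, for otherwise $n$ would be closed and equal to $z$. The product replaces $z_{j-1}$ by $z_{j-1}\lambda(e)$ and $c'_j$ by $\omega(e)$. If $j>d+1$ the condition is unaffected. If $j=d+1$ it still holds, with $\pi e$ in place of $\pi$ in the open case.
\end{proof}

\begin{proposition}\label{propright}
The monoid $M$ has conditional right lcm's. More precisely, suppose that $n$ and $n'$ have a common right multiple. If their depths differ, one divides the other. Otherwise they have the same head $h$, and:
\begin{enumerate}
\item $hx\vee hx'=h\,(x\vee x')$.
\item $hxq\vee hx'=hx\lambda(\pi)\,\omega(\pi)$, where $\pi$ is the least path from $q$ with $x\bs x'\preceq\lambda(\pi)$.
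\item $hxq\vee hx'q'=hx\lambda(\rho)\,\omega(\rho)$, where $(\rho,\rho')$ is given by Lemma~\ref{lemmeet}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ be a common right multiple, and let $d$ be the depth of $n$. By Lemma~\ref{lemright}, being a right multiple of $n$ depends only on the initial part $z_0c'_1\cdots z_dc'_{d+1}$. If $n'$ has greater depth, this part is the same for $z$ and for $n'$, so $n\preceq n'$.

If the depths are equal, so are the heads. In the first case, the condition on $z_d$ is $x\vee x'\preceq z_d$. In the second, it is that $z_d=x\lambda(\pi)$ and $c'_{d+1}=\omega(\pi)$ for some $\pi$ with $x'\preceq x\lambda(\pi)$, and we apply (\ref{eqres}) and (G1). In the third, it is that $z_d=x\lambda(\pi)=x'\lambda(\pi')$ and $c'_{d+1}=\omega(\pi)=\omega(\pi')$ for some $\pi$ and $\pi'$, and we apply Lemma~\ref{lemmeet}. In each case, Lemma~\ref{lemright} shows that the element in the statement is a common right multiple which divides $z$.
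\end{proof}

Lemma~\ref{lemright} also gives the criterion we need later.

\begin{corollary}\label{corcommon}
Let $x,x'\in A$ and $q,q'\in Q$. Then $xq$ and $x'q'$ have a common right multiple if and only if there are paths $\pi$ from $q$ and $\pi'$ from $q'$, with the same end, such that $x\lambda(\pi)=x'\lambda(\pi')$.
\end{corollary}

\subsection{Left multiples}

By a {\em suffix} we mean a right divisor in $\mathcal F$.

\begin{lemma}\label{lemleft}
A normal form is a left multiple of $n$ in $M$ if and only if it has $n$ or $\widehat n$ as a suffix.
\end{lemma}

\begin{proof}
Both $n$ and $\widehat n$ are left multiples of $n$. Conversely, let $y$ be a normal form. The product $yn$ in $\mathcal F$ is normal unless $n=\pi r$ begins with an edge and $y=y'\alpha(\pi)$. In that case its normal form is $y'\widehat n$.
\end{proof}

\begin{theorem}\label{thmguide}
A guided extension of a graded gcd-monoid is a graded gcd-monoid.
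\end{theorem}

\begin{proof}
By Lemma~\ref{lemcanc} and Proposition~\ref{propright}, only left lcm's remain to be found. Let $n$ and $n'$ have a common left multiple $z$. We may assume that neither is a left multiple of the other.

We claim that $\widehat n$ is a suffix of $z$. If not, $n$ begins with an edge and is a suffix of $z$. Let $s\in\{n',\widehat{n'}\}$ be a suffix of $z$. Since the first syllable of $n$ is trivial, one of $n$ and $s$ is a suffix of the other. If $s$ is a suffix of $n$, then $n$ is a left multiple of $n'$. If $n$ is a suffix of $s$, then it is a suffix of $n'$, because any suffix of $\widehat{n'}$ which begins with an edge is a suffix of $n'$. Both cases contradict our assumption.

Likewise $\widehat{n'}$ is a suffix of $z$. So the common left multiples of $n$ and $n'$ are the normal forms having both $\widehat n$ and $\widehat{n'}$ as suffixes. These two elements have a left lcm in $\mathcal F$: either one is a suffix of the other, or they differ only in their first syllables, and we take the left lcm of these in $A$. This lcm is normal, being a suffix of $z$. It is therefore the left lcm of $n$ and $n'$ in $M$.
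\end{proof}

\section{The common multiple problem}

We now take $A=\Sigma^*\times\Sigma^*$, for a finite alphabet $\Sigma$. An edge or a path with label $(u,v)$ is said to {\em read} $u$ and to {\em write} $v$. Corollary~\ref{corcommon} then becomes a correspondence problem in the manner of Post \cite{P}. We must make it undecidable while respecting (G1) and (G2).

\subsection{A guide for a register machine}

A {\em one-register machine} stores an integer $n\geq1$. It has a finite set $I$ of instructions, including an initial instruction $\sigma$ and a halting instruction $\eta\neq\sigma$. Each $\iota\neq\eta$ comes with an integer $p\geq2$, and is of one of three kinds:
\begin{enumerate}
\item multiply $n$ by $p$ and go to $\kappa$;
\item divide $n$ by $p$ and go to $\kappa$;
\item go to $\kappa$ if $p$ divides $n$, and to $\kappa'$ otherwise.
\end{enumerate}
Each division is preceded by the corresponding test. By Minsky \cite[Chapter~14]{Mi}, there is such a machine for which it is undecidable whether $\eta$ is reached from a given $n$. We fix one.

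Let $H$ contain a letter $h_{\iota,j}$ for each $\iota\neq\eta$ and $0\leq j<p$, and let
$$\Sigma=\{a,\#,\$,\lozenge\}\sqcup H .$$
The value $n$ is represented by a {\em block} $a^n\#w\$$, with $w\in H^*$. The word $w$ records the past of the computation, as in Bennett's reversible simulation \cite{Be}. Its purpose is to ensure (G2).

The guide has the following states:
\begin{itemize}
\item $\iota_*$ and $\iota_0$, for each $\iota\in I$;
\item $\iota_1,\ldots,\iota_{p-1}$, for each division or test $\iota$, with indices taken modulo $p$;
\item three more states $\eta_1$, $m$ and $f$.
\end{itemize}
Its edges are given in the next table.

\begin{center}
\begin{tabular}{|l||c|c|c|c|l|}
\hline
 & origin & reads & writes & end & \\
\hline\hline
product & $\iota_0$ & $a$ & $a^p$ & $\iota_0$ & \\
 & $\iota_0$ & $\#$ & $\#h_{\iota,0}$ & $\kappa_*$ & \\
\hline
division & $\iota_0$ & $a$ & $a$ & $\iota_1$ & \\
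 & $\iota_j$ & $a$ & $\ew$ & $\iota_{j+1}$ & $j\neq0$\\
 & $\iota_0$ & $\#$ & $\#h_{\iota,0}$ & $\kappa_*$ & \\
\hline
test & $\iota_j$ & $a$ & $a$ & $\iota_{j+1}$ & all $j$\\
 & $\iota_0$ & $\#$ & $\#h_{\iota,0}$ & $\kappa_*$ & \\
 & $\iota_j$ & $\#$ & $\#h_{\iota,j}$ & $\kappa'_*$ & $j\neq0$\\
\hline
history & $\kappa_*$ & $c$ & $c$ & $\kappa_*$ & $\kappa\in I$, $c\in H$\\
 & $\kappa_*$ & $\$$ & $\$$ & $\kappa_0$ & $\kappa\neq\eta$\\
\hline
halting & $\eta_*$ & $\$$ & $\$\lozenge$ & $\eta_0$ & \\
 & $\eta_0$ & $c$ & $\ew$ & $\eta_0$ & $c\in\{a,\#\}\cup H$\\
 & $\eta_0$ & $\$$ & $\ew$ & $\eta_1$ & \\
 & $\eta_1$ & $\lozenge$ & $\ew$ & $f$ & \\
\hline
copy & $m$ & $c$ & $c$ & $m$ & $c\neq\lozenge$\\
 & $m$ & $\lozenge$ & $\lozenge$ & $f$ & \\
\hline
\end{tabular}
\end{center}

\begin{proposition}\label{propisguide}
This graph is a guide over $\Sigma^*\times\Sigma^*$.
\end{proposition}

\begin{proof}
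We first check (G1). Fix $q\in Q$ and $(u,v)\in A$. Each edge reads one letter, and edges with the same origin read different letters. So there is at most one minimal path from $q$ reading a word which begins with $u$.

There is also at most one minimal path from $q$ writing a word which begins with $v$. Indeed, two of them would separate at some state before $v$ has been entirely written. This state is not $\eta_0$, after which nothing is written. At any other state with several outgoing edges, these edges write nonempty words with different first letters. So they cannot both write the next letter of $v$.

A path $\pi$ with $(u,v)\preceq\lambda(\pi)$ has both minimal paths as prefixes. The longer of the two is therefore the path required by (G1).

Now suppose that (G2) fails for two paths. They read the same word, so they have the same number of edges. At the last position where they differ, we find two distinct edges which read the same letter and have the same end. The table leaves two possibilities.

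In the first, the edges read $\#$ and end at some $\kappa_*$. The words they write end with different letters of $H$, and the later edges agree. So the two paths write different words, a contradiction.

In the second, the edges read $\lozenge$ and end at $f$. One path then starts at $m$, so the common label is $(z\lozenge,z\lozenge)$ for some $z$. The other path avoids $m$ and writes $\lozenge$, so it passes through $\eta_0$. It uses the edge from $\eta_0$ to $\eta_1$, which reads $\$$ without writing it. Every other edge reads and writes the same number of letters $\$$. So this path does not write the word that it reads, again a contradiction.
\end{proof}

Let $M$ be the corresponding guided extension, and put
$$
y_n=(\ew,\;a^n\#\$)\;\sigma_0\in M .
$$

\begin{proposition}\label{prophalt}
The elements $y_n$ and $m$ have a common right multiple if and only if the machine halts on $n$.
\end{proposition}

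\begin{proof}
Let $B_1=a^n\#\$$. The only state accessible from both $\sigma_0$ and $m$ is $f$. The labels of the paths from $m$ to $f$ are the pairs $(z\lozenge,z\lozenge)$ with no $\lozenge$ in $z$. By Corollary~\ref{corcommon}, a common multiple exists if and only if some path from $\sigma_0$ to $f$ has a label $(u,v)$ with
\begin{equation}\label{eqqueue}
u=B_1v .
\end{equation}

Suppose that the machine is at an instruction $\iota\neq\eta$, with register represented by a block $B$. The path from $\iota_0$ which reads $B$ writes a block representing the new value of the register. It ends at $\kappa_0$, where $\kappa$ is the next instruction. If $\kappa=\eta$, it also writes $\lozenge$. Let $B_1,B_2,\ldots$ be the blocks obtained in this way during the computation on $n$.

If the machine halts after $k$ steps, there is a path from $\sigma_0$ to $f$ which reads $B_1\cdots B_{k+1}\lozenge$ and writes $B_2\cdots B_{k+1}\lozenge$. So (\ref{eqqueue}) holds.

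Suppose that it does not halt, and that some path satisfies (\ref{eqqueue}). Then $u$ begins with $B_1$. If $u$ begins with $B_1\cdots B_k$, then $v$ begins with $B_2\cdots B_{k+1}$, and so $u$ begins with $B_1\cdots B_{k+1}$. By induction $u$ is infinite, which is absurd.
\end{proof}

\begin{example}
Apply the same construction to the machine whose instruction $\sigma$ multiplies by $2$ and goes to $\eta$. Then
$$y_1\vee m=(u,u)\,f,\qquad\text{where } u=a\#\$\;aa\#h_{\sigma,0}\$\;\lozenge .$$
In general, the lcm spells out the whole computation.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The monoid $M$ is finitely presented, and $m$ is an atom because $\ell(m)=1$. By Theorem~\ref{thmguide} and Proposition~\ref{propisguide}, $M$ is a graded gcd-monoid. It embeds in $(F(\Sigma)\times F(\Sigma))*F(Q)$ by Lemma~\ref{lemcanc}. Undecidability follows from Proposition~\ref{prophalt}.
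\end{proof}

By Proposition~\ref{proprev}, $M$ has a finite graded complete complemented presentation $\mathcal P$, whose generators are the letters of the two factors of $A$, the states and the edges. Suppose we could decide whether reversing stops on a given word. Then we could run it whenever it does, and so solve the common multiple problem. A computable bound on the length of lcm's would also solve it, by exhaustive search. This proves the two consequences stated after Theorem~\ref{thmA}.

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $w_n$ be a word representing $y_n$. Form $\mathcal P_n$ by adding to $\mathcal P$ five generators $r,s,t,s',t'$ and two relations
$$
r\,w_n=s\,s',\qquad r\,m=t\,t' .
$$
This presentation is complemented. It is graded if $s'$ has the weight of $w_n$ and the other new generators have weight $1$.

If the machine halts on $n$, then $s$ and $t$ have a common right multiple. But $s\bs t$ is undefined, so $\mathcal P_n$ is not complete.

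If the machine does not halt, then $w_n\bs m$ and $m\bs w_n$ are undefined. Triples of old generators satisfy the cube condition, since $\mathcal P$ is complete. Let $b,c,d$ be distinct generators, at least one of them new. The words $b\bs c$ and $b\bs d$ are both defined only if $b=r$ and $\{c,d\}=\{s,t\}$, and then they are $w_n$ and $m$. So $(b\bs c)\bs(b\bs d)$ is always undefined. Hence the cube condition holds, and $\mathcal P_n$ is complete.
\end{proof}

\section{Finite Garside families}

A finite set of Wang tiles is {\em four-way deterministic} if the colors of any two adjacent sides determine the tile. Lukkarila \cite{L} proved that it is undecidable whether such a set tiles the plane. These sets were related to square complexes by Kari and Papasoglu \cite{KP}. We use the analogous monoids.

\subsection{The monoid of a tile set}

Let $T$ be four-way deterministic. Define a larger tile set $T'=T\times T\times T$ as follows. The tile $(\theta,\tau,\tau')$ has the colors of $\theta$, with $\tau$ attached to its south and north colors, and $\tau'$ attached to its west and east colors. The set $T'$ is again four-way deterministic.

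Let $X$ be the set of its south and north colors, and $Y$ the set of its west and east colors, taken to be disjoint. Let $A$ be generated by $X\sqcup Y$, with one relation
$$
\text{south}\cdot\text{east}=\text{west}\cdot\text{north}
$$
for each tile of $T'$.

Determinism at the south-west corner says that this presentation is complemented. Determinism at the south-east and north-west corners gives the hypothesis of Corollary~\ref{corXY}. The opposite monoid arises in the same way, from the tiles rotated by a half turn. Hence $A$ is a graded gcd-monoid. Moreover, two distinct letters of $X$, or of $Y$, have no common multiple on either side.

Let $|x|_X$ and $|x|_Y$ be the numbers of letters of $X$ and of $Y$ in $x\in A$. Whenever $x\bs x'$ exists,
\begin{equation}\label{eqlength}
|x\bs x'|_X=\max(0,\,|x'|_X-|x|_X),
\end{equation}
and similarly for $Y$. This is clear for letters. It follows in general by induction, from the identities $(bc)\bs d=c\bs(b\bs d)$ and $b\bs(cd)=(b\bs c)\bigl((c\bs b)\bs d\bigr)$.

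For $\tau\in T$, let $d_\tau\in A$ be the element of length $2$ given by the tile $(\tau,\tau,\tau)$. Any one side of this tile determines $\tau$. Consider the graph with a single state $q$ and a loop $e_\tau$ labeled $d_\tau$ for each $\tau\in T$.

\begin{lemma}\label{lemdiag}
This graph is a guide over $A$. The least path $\pi$ with $x\preceq\lambda(\pi)$, when it exists, has $\max(|x|_X,|x|_Y)$ edges.
\end{lemma}

\begin{proof}
Property (G2) is trivial. Suppose that $1\neq x\preceq d_{\tau_1}\cdots d_{\tau_k}$, and let $s$ be a letter with $s\preceq x$. It has a common right multiple with the south and west colors of $d_{\tau_1}$, so it equals one of them. Thus $x$ determines $\tau_1$. By (\ref{eqres}), the remaining condition is $d_{\tau_1}\bs x\preceq d_{\tau_2}\cdots d_{\tau_k}$. We conclude by induction, using (\ref{eqlength}).
\end{proof}

Let $M_T$ be the guided extension, which is a graded gcd-monoid. By Lemma~\ref{lemright} and Propositions~\ref{proprev} and~\ref{propright}, it has a complete complemented presentation that we can write down from $T$. It consists of the relations of $A$ and, for each tile $(\tau,\tau,\tau)$, the two relations
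$$
q\,e_\tau=\text{south}\cdot\text{east}\cdot q,\qquad q\,e_\tau=\text{west}\cdot\text{north}\cdot q .
$$

\subsection{Garside families in $M_T$}

\begin{proposition}\label{propinf}
If $T$ tiles the plane, every Garside family $\mathcal S$ in $M_T$ is infinite.
\end{proposition}

\begin{proof}
Take a tiling $(\theta_{i,j})_{i,j\geq1}$ of a quadrant by $T$, where $i$ is the column and $j$ is the row. Put $\tau_i=\theta_{i,i}$. The tiles $(\theta_{i,j},\tau_i,\tau_j)$ form a tiling by $T'$, with the $d_{\tau_i}$ on the diagonal.

Let $x_i\in X$ be the color at the foot of column $i$. Let $v_k\in Y^k$ be the word read upwards along the east side of the initial $k\times k$ square.

The family $\mathcal S$ contains all atoms, in particular the $x_i$ and $q=v_0q$. Suppose that $v_kq\in\mathcal S$. The element $v_k\bs x_{k+1}$ is the south color of $d_{\tau_{k+1}}$. Hence Proposition~\ref{propright} gives
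$$
v_kq\vee x_{k+1}=v_k\,d_{\tau_{k+1}}\,q=x_{k+1}\,v_{k+1}\,q .
$$
So $v_{k+1}q\in\mathcal S$. These elements have different lengths.
\end{proof}

\begin{proposition}\label{propfin}
If $T$ does not tile the plane, then $M_T$ has a finite Garside family.
\end{proposition}

\begin{proof}
Let $\mathcal S_0$ be the set of $x\in A$ with $|x|_X\leq1$ and $|x|_Y\leq1$. Let $Z$ be the set of $z\in A$ which are right divisors of the label of some path and satisfy $\min(|z|_X,|z|_Y)\leq1$. We show that the generating set
$$
\mathcal S=\mathcal S_0\,\cup\,Zq\,\cup\,\{e_\tau:\tau\in T\}
$$
is a finite Garside family.

\medskip\noindent{\em Right divisors.}
By Lemma~\ref{lemleft}, a nontrivial right divisor of $zq$ is either $z'q$, with $z'$ a right divisor of $z$, or a path whose label is a right divisor of $z$. If $z\in Z$, then $z'\in Z$ in the first case, and the path has a single edge in the second. Right divisors of the other elements of $\mathcal S$ clearly lie in $\mathcal S$.

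\medskip\noindent{\em Right lcm's.}
The set $\mathcal S_0$ is closed under lcm by (\ref{eqlength}). By Lemma~\ref{lemright}, the only elements of $\mathcal S$ having a common right multiple with $e_\tau$ are $1$ and $e_\tau$.

Next consider $zq\vee x$, with $z\in Z$ and $x\in\mathcal S_0$. If $z\bs x=1$, this lcm is $zq$. Otherwise (\ref{eqlength}) shows that $\min(|z|_X,|z|_Y)=0$, and Lemma~\ref{lemdiag} shows that the lcm is $zd_\tau q$ for some $\tau$. Then $zd_\tau\in Z$.

Finally consider $zq\vee z'q$, and let $(\rho,\rho')$ be the least pair with $z\lambda(\rho)=z'\lambda(\rho')$. Suppose that both paths are nonempty. The north colors of their last labels have a common left multiple, so they are equal. Then the last edges are equal and can be removed, contradicting minimality. So one path is empty, and the lcm is $zq$ or $z'q$.

\medskip\noindent{\em Finiteness.}
By compactness, there is an $N$ such that $T$ tiles no $N\times N$ square, and then neither does $T'$. Let $z\in Z$ with $|z|_X\leq1$, and put $k=|z|_Y$. We prove that $k<2N$; the case $|z|_Y\leq1$ is symmetric.

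Suppose that $k\geq2N$, and write $wz=\lambda(\pi)$, where $\pi$ has $n\geq k$ edges. Then $|w|_Y=n-k$ and $|w|_X\geq n-1$. Split $\lambda(\pi)=b\,d_{\tau_1}\cdots d_{\tau_k}$, where $b$ is the label of the first $n-k$ edges. By (\ref{eqres}) and (\ref{eqlength}), the element $w_0=b\bs w$ is a word in $X$, of length at least $k-1$, which left divides $d_{\tau_1}\cdots d_{\tau_k}$.

Put $w_j=d_{\tau_j}\bs w_{j-1}$. Reversing $w_{j-1}$ with the west color of $d_{\tau_j}$ produces a row of tiles whose south side is $w_{j-1}$. Its north side has a common right multiple with the north color of $d_{\tau_j}$. If the row is nonempty, its north side therefore consists of that color followed by $w_j$.

So these rows fit on top of each other, aligned on the right, each one tile shorter than the previous one. The first $N$ rows have at least $k-N\geq N$ tiles each. They contain an $N\times N$ square, a contradiction.
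\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Propositions~\ref{propinf} and~\ref{propfin}, $M_T$ has a finite Garside family if and only if $T$ does not tile the plane. This is undecidable by \cite{L}.

The smallest Garside family is the closure of the atoms under right lcm's and right divisors, and its elements can be enumerated. Suppose that its size, when finite, had a computable bound. We could then search simultaneously for a square that $T$ cannot tile, and for more elements of this family than the bound allows. Exactly one search would succeed, and this would decide the tiling problem.
\end{proof}

\section{Termination of reversing}

In the monoid of Section~5, some reversing sequences are infinite for reasons unrelated to the machine, since two copies of $m$ can exchange a letter forever. To prove Theorem~\ref{thmD} we must control all inputs, so we use a different presentation. Its monoid is left cancellative and has conditional right lcm's. We do not claim that it is a gcd-monoid.

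\subsection{Queue machines}

A {\em queue machine} has a finite set of states $Q$, a finite alphabet $\Sigma$, and at most one instruction $(q,a)\to(u,q')$ for each $(q,a)\in Q\times\Sigma$, where $u\in\Sigma^*$ and $q'\in Q$. This instruction transforms a configuration $(q,aw)$ into $(q',wu)$. The machine stops when no instruction applies.

\begin{lemma}\label{lemqueue}
It is undecidable whether a queue machine has an infinite run from some configuration.
\end{lemma}

\begin{proof}
It is undecidable whether a Turing machine halts from every finite configuration \cite{H}. Write such a configuration as a block $\vdash w\dashv$, in which exactly one letter of $w$ carries the state of the head. Let $\Sigma$ consist of two copies of this alphabet, one red and one blue.

The queue machine has a state $q_0$, which accepts only the two letters $\vdash$, and no other state accepts them. Starting at $q_0$, it reads a block of one color and appends the block of the next configuration, in the other color. Finitely many states suffice, as the output need only lag one letter behind the input. It returns to $q_0$ exactly when it reads $\dashv$. It stops if the block is malformed, mixes the colors, or represents a halting configuration.

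An infinite run of the Turing machine gives one of the queue machine. Conversely, consider an infinite run of the queue machine. Away from $q_0$ it consumes letters of one color and produces only letters of the other, so it visits $q_0$ infinitely often. Hence it reads some whole block and appends its successor. That successor is later read from $q_0$, since it begins with $\vdash$, and so on. So the Turing machine has an infinite run.
\end{proof}

\subsection{The presentation of a queue machine}

Given a queue machine, introduce a letter $\bar c$ for each $c\in\Sigma\cup Q$, and extend the bar to words letter by letter. Introduce also three letters $g,h,m$. Consider the following relations, for all $a\in\Sigma$, $q\in Q$ and $c\in\Sigma\cup Q$:
\begin{enumerate}
\item[(R1)] $a\cdot\bar c\,g=\bar c\cdot a\,h$.
\item[(R2)] $a\cdot g=g\cdot a$, \quad $h\cdot\bar c=\bar c\cdot h$, \quad $h\cdot g=g\cdot h$.
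\item[(R3)] $h\cdot q=q\cdot\ast$, \quad and $a\cdot\bar q\,\bar u\,q'=q\cdot\ast$ for each instruction $(q,a)\to(u,q')$.
\item[(R4)] $m\cdot\ast=\bar a\cdot a\,m$, \quad $m\cdot\ast=\bar q\cdot m$, \quad $m\cdot\ast=g\cdot m$.
\end{enumerate}
Each occurrence of $\ast$ stands for a new generator which appears nowhere else. We give weight $1$ to all the other generators, and choose the weight of each $\ast$ so that its relation is balanced.

\begin{lemma}\label{lemcomplete}
This presentation is graded, complemented and complete.
\end{lemma}

\begin{proof}
Let $X$ consist of $\Sigma$, $h$, $m$ and the letters $\ast$ of (R3), and let $Y$ consist of the other generators. We check the prefix condition of Corollary~\ref{corXY}.

The words $a\bs s$ are $g$, the $\bar c\,g$ and the $\bar q\,\bar u\,q'$. Words of the last kind have distinct first letters, and their second letter is not $g$. The words $\bar c\bs s$ are the $ah$, the letter $h$, and either $cm$ (if $c\in\Sigma$) or $m$ (if $c\in Q$). For every other generator $r$, the words $r\bs s$ are distinct letters. In no case is one a prefix of another.
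\end{proof}

We call $m$ and the states {\em mirrors}. We call the letters $a\in\Sigma$ and the letters $\bar c$ {\em signals}. These names apply with either sign. A step using (R3) or (R4) is a {\em reflection}.

The {\em queue} of a signed word $W$ is the following word in $\Sigma^*$. First list the positive letters $a\in\Sigma$ of $W$, from left to right. Then list the letters $a\in\Sigma$ corresponding to the occurrences of $\bar a^{-1}$ in $W$, from right to left.

Consider a subword $q^{-1}Wm$. Steps (R1) and (R2) inside $W$ do not change its queue. Neither does a reflection at $m$, since $\bar a^{-1}m$ reverses to $a\,m\,\ast^{-1}$ and the other letters absorbed by $m$ do not belong to the queue. The reflection of $h$ at $q^{-1}$ changes nothing either. Finally, $q^{-1}a$ reverses to $\ast\,{q'}^{-1}\bar u^{-1}\bar q^{-1}$. This last step changes the pair (state, queue) exactly as the machine does.

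\begin{proposition}\label{propterm}
There is an infinite reversing sequence if and only if the queue machine has an infinite run.
\end{proposition}

\begin{proof}
Suppose that the run from $(q,w)$ is infinite, and start with $q^{-1}wm$. At each stage the word contains a subword $p^{-1}Wm$ with $p\in Q$. The positive letters of $W$ lie in $\Sigma\cup\{h\}$, and its negative letters are of the form $\bar c^{-1}$ or $g^{-1}$. The state $p$ and the queue of $W$ form a configuration of the run, so $W$ is nonempty.

This subword contains a negative letter followed by a positive one. There is a relation for this pair: the only doubtful case is $p^{-1}a$, and then $a$ is the first letter of the queue, so an instruction applies. Thus reversing never stops.

Conversely, consider an infinite reversing sequence, starting from any signed word. We claim that infinitely many reflections consume a signal. If not, then from some time on no signal is created, and so eventually none is deleted. After that, the other kinds of steps cease one after the other:
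\begin{itemize}
\item Steps (R1) cease. Each one decreases the number of pairs formed by a negative signal and a positive signal to its right, and the other steps leave this number unchanged.
\item Then no letter $g$ or $h$ is created. The remaining reflections cease, since each consumes one of these letters.
\item Then the length no longer increases, so deletions cease.
\item Only steps (R2) remain. Each decreases the number of pairs formed by a negative letter and a positive letter to its right.
\end{itemize}
This contradicts the sequence being infinite, and proves the claim.

No step increases the number of mirrors. After discarding finitely many steps, we may assume that none is deleted. The mirrors then cut each word into a fixed number of {\em compartments}. A reflection at a negative mirror consumes a positive letter from the compartment on its right. It may put negative letters into that compartment, and it puts a single letter $\ast$ into the compartment on its left. Positive mirrors behave symmetrically.

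In some compartment, infinitely many signals are consumed by reflections. Its positive signals can be created only by a positive mirror at its right end, and its negative signals only by a negative mirror at its left end. Also, a mirror creates signals only when it consumes one. So both these mirrors are present, and each consumes infinitely many signals created by the other.

Now a state consumes only unbarred signals and creates only barred ones, while $m$ does the opposite. So one of the two mirrors is a state and the other is $m$. Inverting all the words if necessary, we may assume that the compartment and its mirrors form a subword $q^{-1}Wm$.

No negative unbarred signal and no positive barred signal is ever created in this compartment. Hence only finitely many deletions of signals take place in it. After the last one, the state and the queue change only by steps of the machine, and they do so infinitely often. This gives an infinite run.
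\end{proof}

Theorem~\ref{thmD} follows from Lemmas~\ref{lemqueue} and~\ref{lemcomplete} and Proposition~\ref{propterm}.

\begin{thebibliography}{99}

\bibitem{Be} C.~H. Bennett, Logical reversibility of computation, {\em IBM J. Res. Develop.} {\bf 17} (1973), 525--532.

\bibitem{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, {\em Invent. Math.} {\bf 17} (1972), 245--271.

\bibitem{D1} P. Dehornoy, Groups with a complemented presentation, {\em J. Pure Appl. Algebra} {\bf 116} (1997), 115--137.

\bibitem{D2} P. Dehornoy, Complete positive group presentations, {\em J. Algebra} {\bf 268} (2003), 156--197.

\bibitem{D3} P. Dehornoy, The subword reversing method, {\em Internat. J. Algebra Comput.} {\bf 21} (2011), 71--118.

\bibitem{D4} P. Dehornoy, Multifraction reduction I: The 3-Ore case and Artin--Tits groups of type FC, {\em J. Comb. Algebra} {\bf 1} (2017), 185--228.

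\bibitem{Book} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, {\em Foundations of Garside Theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{DDH} P. Dehornoy, M. Dyer and C. Hohlweg, Garside families in Artin--Tits monoids and low elements in Coxeter groups, {\em C. R. Math. Acad. Sci. Paris} {\bf 353} (2015), 403--408.

\bibitem{DL} P. Dehornoy and Y. Lafont, Homology of Gaussian groups, {\em Ann. Inst. Fourier} {\bf 53} (2003), 489--540.

\bibitem{DP} P. Dehornoy and L. Paris, Gaussian groups and Garside groups, two generalisations of Artin groups, {\em Proc. London Math. Soc.} {\bf 79} (1999), 569--604.

\bibitem{FG} N. Franco and J. Gonz\'alez-Meneses, Conjugacy problem for braid groups and Garside groups, {\em J. Algebra} {\bf 266} (2003), 112--132.

\bibitem{G} F.~A. Garside, The braid group and other groups, {\em Quart. J. Math. Oxford} {\bf 20} (1969), 235--254.

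\bibitem{H} G.~T. Herman, A simple solution of the uniform halting problem, {\em J. Symbolic Logic} {\bf 34} (1969), 639--640.

\bibitem{KP} J. Kari and P. Papasoglu, Deterministic aperiodic tile sets, {\em Geom. Funct. Anal.} {\bf 9} (1999), 353--369.

\bibitem{L} V. Lukkarila, The 4-way deterministic tiling problem is undecidable, {\em Theoret. Comput. Sci.} {\bf 410} (2009), 1516--1533.

\bibitem{Me} E. Melliti, Computing least common multiples in monoids with a finite Garside family, arXiv:2604.13989 (2026).

\bibitem{Mi} M. Minsky, {\em Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{P} E.~L. Post, A variant of a recursively unsolvable problem, {\em Bull. Amer. Math. Soc.} {\bf 52} (1946), 264--268.

\end{thebibliography}

\end{document}
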